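\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{mathrsfs}
\def\R{\mathbf{R}}
\def\bC{\mathbf{\overline{C}}}
\def\Rea{\mathrm{Re}\,}
\def\T{{\mathscr{T}}}
\def\N{{\mathscr{N}}}
\def\eps{\varepsilon}
\begin{document}
\title{Two extremal problems for meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a transcendental meromorphic function in the plane.
Let $n(r)$ be the largest and $A(r)$ the average number of
solutions of $f(z)=a$ in the disc $|z|\leq r$. Then
$$\liminf_{r\to\infty}\frac{n(r)}{A(r)}<1.43
\quad\mbox{and}\quad
\liminf_{r\to\infty}\frac{T(r,f)}{T(r,f')}<1.43.$$
The previous bounds were $e-10^{-28}$ and $3e$. Examples show
that $1.43$ cannot be replaced by $1.319$ in the first
inequality, or by $1.204$ in the second.
\end{abstract}

For a transcendental meromorphic function $f$ in the plane, we
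denote by $n(r,a)$ the number of its $a$-points in
$\{z:|z|\leq r\}$, with multiplicities. The maximum and the
spherical average of this number are
$$n(r)=\max_{a\in\bC}n(r,a),\qquad
A(r)=\frac1\pi\iint_{|z|\leq r}\frac{|f'|^2}{(1+|f|^2)^2}\,dx\,dy.$$
Other notation of Nevanlinna theory is as in \cite{H}. We ask by
how much the maximum can exceed the average on all large discs,
that is, we study the constant
$$C_1=\sup_f\,\liminf_{r\to\infty}\frac{n(r)}{A(r)}.$$
No restriction on the growth of $f$ is imposed.

Hayman and Stewart \cite{HS} derived from Jensen's formula that
$C_1\leq e$. The same factor $e$ appears when Jensen's formula is
used to bound the upper density of zeros of a function of
exponential type. For functions whose indicator diagram lies in a
segment, Eremenko and Yuditskii \cite{EY} replaced that bound by
the best possible one. Whether $e$ can be decreased in the
theorem of Hayman and Stewart is Problem~1.16 in Hayman's list
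\cite{HL}. One difficulty is that the value $a$ at which the
maximum is attained changes with $r$. Miles \cite{M} proved that
$C_1\leq e-10^{-28}$. In the other direction, Toppila \cite{T1}
showed that $C_1\geq 80/79$, and Hinkkanen and Miles \cite{HiM}
raised this to about $1.07$.

A related question goes back to Nevanlinna and is Problem~1.21 in
\cite{HL}: how much can the characteristic decrease under
differentiation? Put
$$C_2=\sup_f\,\liminf_{r\to\infty}\frac{T(r,f)}{T(r,f')}.$$
Toppila \cite{T2} showed that $C_2\geq 1+7\cdot10^{-7}$. Hayman
and Miles \cite{HM} proved that $C_2\leq 3e$, with $2e$ in place
of $3e$ for entire functions.

Here we confine both constants to short intervals. We do not find
their exact values.
\vspace{.1in}

\noindent
{\bf Theorem 1.} {\em We have $1.3195\ldots=4^{1/5}\leq C_1<1.43$.}
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em We have
$$1.2048\ldots=\frac{e+1}{e+e^{-1}}\leq C_2<1.43.$$
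The upper bound remains true when $f'$ is replaced by any
derivative $f^{(k)}$.}
\vspace{.1in}

Both upper bounds come from one inequality. Writing $f=f_1/f_0$,
we consider the determinant $f_1(z)f_0(w)-f_0(z)f_1(w)$ at two
points symmetric with respect to an analytic arc. It does not
involve $a$, yet it controls $n(r,a)$ for all $a$ at once.
Reflection is anticonformal, so the logarithm of its modulus is
not subharmonic, but after a truncation it is subharmonic up to a
bounded error. The resulting estimate contains the characteristic
and the counting function of critical points. We choose the arc
so that the latter enters, on average, with a negative
coefficient.

Comparison of values at symmetric points is a known way to
estimate the gradient of a solution of Poisson's equation
\cite[Sect.~3.4]{GT}. Rescaling and passage to the limit are used
as in \cite{A,EY}, and Lemma~1 below is a variant of P\'olya
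peaks \cite{E} which allows infinite order. The idea that
different parts of the plane should take turns in the examples
is due to Toppila \cite{T1,T2}.
\vspace{.1in}

{\em Proof of the upper bounds.} We begin with the choice of the
arc. The polynomial
$$g(\zeta)=\sum g_j\zeta^j
=1+0.52\zeta-0.10\zeta^2-0.17\zeta^3+0.06\zeta^4+0.08\zeta^5$$
satisfies $|g-1|\leq0.93$ in the closed unit disc. Put
$$\varphi=2\log g,\qquad x=\Rea\varphi,\qquad
\ell=\varphi'(0)=1.04,\qquad \zeta^*=-\overline\zeta,$$
where $\varphi(0)=0$. The coefficients are real, so
$x(iy)=O(y^2)$. For convex functions $T$ and $N$ on the real line
we define
\begin{equation}\label{Phi}
\begin{split}
\Phi[T,N](t)={}&\frac1{\pi\ell}\int_{-\pi}^{\pi}
T(t+x(e^{i\psi}))\,|\cos\psi|\,d\psi
-\frac{2N(t)}{\pi\ell}+\frac{N'(t)}2\\
&+\frac1{2\pi\ell}\int_{-1}^1
\bigl(N(t+x(iy))-N(t)\bigr)\frac{1-y^2}{y^2}\,dy.
\end{split}
\end{equation}

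This expression arises as follows. For small $\delta>0$ let
$\omega_\delta$ be the harmonic measure of the half-disc
$\{|\zeta|<1,\ \Rea\zeta>0\}$ at the point $\delta$. Put
$x_\pm=\varphi(\pm\delta)$, $\sigma=x_+-x_->0$, and
\begin{equation*}
\begin{split}
\Phi_\delta[T,N](t)=\frac1\sigma\Bigl\{&
\int_{|\zeta|=1}\bigl(T(t+x(\zeta))+T(t+x(\zeta^*))\bigr)
\,d\omega_\delta\\
&+\int_{\Rea\zeta=0}N(t+x(\zeta))\,d\omega_\delta-N(t+x_-)\Bigr\}.
\end{split}
\end{equation*}
By reflection, the densities of $\omega_\delta$ on the semicircle
and on the diameter are
$$\frac{2\delta}\pi\cos\psi+O(\delta^3)\quad\mbox{and}\quad
\frac\delta\pi\left(\frac1{\delta^2+y^2}
-\frac1{1+\delta^2y^2}\right).$$
Thus the diameter has measure $1-4\delta/\pi+O(\delta^3)$. Since
$x_\pm\sim\pm\ell\delta$ and $N(t+x(iy))-N(t)=O(y^2)$, dominated
convergence gives
\begin{equation}\label{lim}
\lim_{\delta\to0}\Phi_\delta[T,N](t)=\Phi[T,N](t)
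\quad\mbox{whenever $N'(t)$ exists.}
\end{equation}

Let us evaluate $\Phi$ on exponentials, using $e^x=|g|^2$. We have
\begin{align*}
b_1:=\frac14\int_{-\pi}^\pi|g(e^{i\psi})|^2|\cos\psi|\,d\psi
&=\sum g_j^2+\frac23\sum g_jg_{j+2}-\frac2{15}\sum g_jg_{j+4}\\
&=1.3193-\frac23\cdot0.208-\frac2{15}\cdot0.1016\\
&=1.16708\ldots
\end{align*}
Further,
$$|g(iy)|^2=1+0.4704y^2+0.3068y^4+0.1241y^6+0.0308y^8
+0.0064y^{10},$$
so that
\begin{align*}
b_2:={}&1-\frac14\int_{-1}^1(|g(iy)|^2-1)\frac{1-y^2}{y^2}\,dy\\
={}&1-\frac{0.4704}3-\frac{0.3068}{15}-\frac{0.1241}{35}
-\frac{0.0308}{63}-\frac{0.0064}{99}=0.81864\ldots
\end{align*}
As $\pi\ell/4=0.81681\ldots$, we obtain $\Phi[e^t,0]=ce^t$ and
$\Phi[0,e^t]=c'e^t$, where
\begin{equation}\label{c}
c=\frac{4b_1}{\pi\ell}=1.4288\ldots,\qquad
c'=\frac12-\frac{2b_2}{\pi\ell}<0.
\end{equation}
We are going to prove that $C_1\leq c$ and $C_2\leq c$. Two
lemmas on real functions are needed.
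\vspace{.1in}

\noindent
{\bf Lemma 1.} {\em Let $T$ be a positive increasing convex
function on $\R$, with $T(s)=O(e^s)$ as $s\to-\infty$ and
$T(s)/s\to\infty$ as $s\to+\infty$. Then there are $s_j\to+\infty$
and $\eps_j>0$ such that, with $T_j=T(s_j)$, we have
$1/T_j\leq\eps_j\leq2s_j$ and}
\begin{equation}\label{peak}
\T_j(t):=T(s_j+\eps_jt)/T_j\leq(1-t/j)^{-j},\qquad -\infty<t<j.
\end{equation}

{\em Proof.} The function $s+bT(s)^{-1/j}$ tends to $+\infty$ at
both ends of the line, and its minimum points tend to $+\infty$
with $b$. Take $b\geq j$ so large that a minimum point $s_j$
satisfies $s_j\geq j$ and $T_j\geq\max\{1,2T(0)\}$. Put
$\eps_j=bT_j^{-1/j}/j\geq1/T_j$. Minimality means that
$\eps_jt+bT(s_j+\eps_jt)^{-1/j}\geq j\eps_j$, which is
(\ref{peak}). It follows from (\ref{peak}) and convexity that
$$T_j/\eps_j\geq T'(s_j+0)\geq(T_j-T(0))/s_j\geq T_j/(2s_j).$$
This proves the lemma.
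\vspace{.1in}

Notice that, for bounded $t$ and $s=s_j+\eps_jt$,
\begin{equation}\label{small}
1+|s|+\eps_j+|\log\eps_j|=o(T_j).
\end{equation}

\noindent
{\bf Lemma 2.} {\em Let $\T$ and $\N$ be increasing convex
functions on $\R$ with $\T(0)=1$ and $0\leq\N\leq2\T\leq2e^t$.
Let $\Theta$ be an increasing locally Lipschitz function such
that $K\T\leq\Theta\leq Ce^t$ for some positive $K$ and $C$, and
$\Theta'\leq\Phi[\T,\N]$ almost everywhere. Then $K\leq c$.}
\vspace{.1in}

{\em Proof.} We multiply the last inequality by
$p(t)=e^{-t}/\cosh\gamma t$, with small $\gamma>0$, and integrate
over $\R$. All integrals converge absolutely, since
$\N'(t)\leq\N(t+1)$. We have $|p'+p|\leq\gamma p$, and
$p(t-u)=p(t)(e^u+O(\gamma|u|))$ uniformly in $t$ for bounded $u$.
Transferring the shifts and the derivatives to $p$, and using
$x(iy)=O(y^2)$, we get
$$(1-\gamma)K\int\T p\leq-\int\Theta p'
\leq(c+O(\gamma))\int\T p+(c'+O(\gamma))\int\N p.$$
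By (\ref{c}), the last term is non-positive for small $\gamma$.
Dividing by $\int\T p$ and letting $\gamma\to0$ proves the lemma.
\vspace{.1in}

Now we prove that $C_1\leq c$. Suppose that $K>0$ and
$n(r)\geq KA(r)$ for all large $r$. Then
\begin{equation}\label{hyp}
n(r)\geq KA(r)-O(1),\qquad 0<r<\infty.
\end{equation}
Write $f=f_1/f_0$, where $f_0,f_1$ are entire, without common
zeros, and $|f_0(0)|^2+|f_1(0)|^2=1$. We pass to the logarithmic
variable $z=s+i\theta$, writing $f_i(z)$ for $f_i(e^z)$, and
denote the mean with respect to $\theta$ by $\langle\,\cdot\,\rangle$.
Put
$$v=\tfrac12\log(|f_0|^2+|f_1|^2),\qquad W=f_0f_1'-f_0'f_1,\qquad
f^\#=|W|e^{-2v},$$
$$T(s)=\langle v\rangle,\qquad N(s)=\langle\log|W|\rangle.$$
Then $T$ is the Ahlfors--Shimizu characteristic, so
$T'(s)=A(e^s)$ and $T''=2\langle(f^\#)^2\rangle$, and Lemma~1
applies to it. The function $N$ is increasing and convex. Set
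$\N_j(t)=N(s_j+\eps_jt)/T_j$. From now on we write $\eps$ for
$\eps_j$.

By a {\em strip} we mean a set
$s_j+\eps t_1\leq\Rea z\leq s_j+\eps t_2$, taken modulo $2\pi i$,
where $t_1<t_2$ do not depend on $j$. A non-negative function,
possibly depending on $j$, is called {\em negligible} if its mean
value over every strip is $o(T_j)$.

By (\ref{peak}) and convexity, $T'=O(T_j/\eps)$ on every strip.
So the mean of $(f^\#)^2$ over a strip is $O(T_j/\eps^2)$, and
concavity of the logarithm shows that $\log^+f^\#$ is negligible.
Moreover,
$$-C(1+|s|)\leq N(s)\leq2T(s)+\langle\log^+f^\#\rangle.$$
Hence, on a subsequence, the increasing convex functions $\T_j$
and $\N_j$ converge locally uniformly to functions $\T$ and $\N$
with $\T(0)=1$ and $0\leq\N\leq2\T\leq2e^t$.

Consider the functions
$$B(z,w)=f_1(z)f_0(w)-f_0(z)f_1(w),$$
$$E(z,w)=\log\max\bigl\{|B(z,w)|,\;(1+\eps)|W(z)W(w)|^{1/2}\bigr\}.$$

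\noindent
{\bf Lemma 3.} {\em Let $C_0=\max_{|\zeta|\leq1}|\varphi'(\zeta)|^2$.
For every $z_0$, the function
$$U(\zeta)=E\bigl(z_0+\eps\varphi(\zeta^*),\,z_0+\eps\varphi(\zeta)\bigr)
+C_0|\zeta|^2$$
is subharmonic in the unit disc.}
\vspace{.1in}

{\em Proof.} We use the classical identity
$$\frac{\partial^2\log B}{\partial z\,\partial w}
=\frac{f'(z)f'(w)}{(f(z)-f(w))^2}=\frac{W(z)W(w)}{B(z,w)^2}.$$
The first argument of $E$ is antiholomorphic in $\zeta$ and the
second is holomorphic. So on the open set where the first term in
the maximum is strictly greater than the second,
$$|\Delta_\zeta E|\leq4\eps^2C_0\frac{|W(z)W(w)|}{|B(z,w)|^2}
\leq4C_0,$$
and $\Delta U\geq0$ there. At every other point $U$ coincides with
the subharmonic function
$\log(1+\eps)+\frac12\log|W(z)W(w)|+C_0|\zeta|^2$, which is a
minorant of $U$. So the mean value inequality holds at such
points too. As $e^U$ is continuous, the lemma follows.
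\vspace{.1in}

On the diagonal we have $E(z,z)=\log|W(z)|+\log(1+\eps)$, and
everywhere
$$E(z,w)\leq v(z)+v(w)+\log(1+\eps)+\log^+f^\#(z)+\log^+f^\#(w).$$
We insert these relations into
$U(\delta)\leq\int U\,d\omega_\delta$, the first on the diameter
and the second on the semicircle. Fix $t\in\R$ and $\eta>0$, and
let ${\cal M}$ denote the mean with respect to $z_0$ over the
strip with $t_1=t$, $t_2=t+\eta$. With
$$z=z_0+\eps x_-,\qquad w=z_0+\eps x_+=z+\eps\sigma,$$
we obtain, for fixed $\delta$ and $j\to\infty$,
\begin{equation}\label{up}
\frac{{\cal M}\bigl(E(z,w)-\log|W(z)|\bigr)}{\sigma T_j}
\leq\frac1\eta\int_t^{t+\eta}\Phi_\delta[\T_j,\N_j](u)\,du+o(1).
\end{equation}

Next we show that the left side controls the $a$-points. These
are the zeros of a function $h=\alpha f_0+\beta f_1$ with
$|\alpha|^2+|\beta|^2=1$.
\vspace{.1in}

\noindent
{\bf Lemma 4.} {\em For $w=z+\eps\sigma$ we have
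\begin{equation}\label{low}
\log|h(w)|-\log|h(z)|\leq E(z,w)-\log|W(z)|+R(z),
\end{equation}
where $R$ is negligible, uniformly with respect to $a$.}
\vspace{.1in}

{\em Proof.} A unitary transformation of $(f_0,f_1)$ does not
change $v$, $|W|$ or $|B|$. Complete $h$ to a pair $(h,\tilde h)$
obtained in this way, and put $F=\tilde h/h$ and
$G(z)=F(z)-F(z+\eps\sigma)$. Then
$$|B(z,w)|=|h(z)h(w)G(z)|,\qquad |W|=|h^2F'|.$$
If $|F'(z)|\leq2|F'(w)|$, then $|F'(z)|\leq2|F'(z)F'(w)|^{1/2}$.
Otherwise $|F'(z)|\leq2|G'(z)|$. In both cases
$$|F'(z)|\leq\bigl(2+2|G'(z)/G(z)|\bigr)
\max\bigl\{|G(z)|,\,|F'(z)F'(w)|^{1/2}\bigr\}.$$
Multiplying by $|h(z)h(w)|$ we get (\ref{low}) with
$R=\log(2+2|G'/G|)$.

To estimate $R$ we first bound two convex functions of $s$. In
the original variable, the functions $h$ form a compact family of
entire functions which does not contain $0$. So at $s=0$ the
function $\langle\log|h|\rangle$ and its slope $n(1,a)$ are
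bounded independently of $a$, and by convexity
$$-C(1+|s|)\leq\langle\log|h|\rangle\leq T(s).$$
Further, $B(w-\eps\sigma,w)$ is an entire function of $e^w$. Its
Taylor series begins with $c_0(1-e^{-m\eps\sigma})e^{mw}$, where
$m$ is the local degree of $f$ at the origin of the original
plane, and $c_0\neq0$ does not depend on $\eps$. By Jensen's
formula and (\ref{small}), on every strip
$$-o(T_j)\leq\langle\log|B(z,w)|\rangle\leq T(s)+T(s+\eps\sigma).$$
Thus both convex functions are $O(T_j)$ on every strip, and their
slopes are $O(T_j/\eps)$. So $G$ has $O(T_j/\eps)$ zeros and poles
in a strip. Also
$$\log|G|=\bigl(\log|B|-v(z)-v(w)\bigr)
+(v-\log|h|)(z)+(v-\log|h|)(w),$$
where each of the three terms has constant sign. Hence
$\langle|\log|G||\rangle=O(T_j)$.

For a disc $D$ of radius $\varrho$, the Poisson--Jensen formula
implies
$$\iint_D|G'/G|\leq\frac C\varrho\iint_{2D}|\log|G||
+C\varrho\,\nu(2D),$$
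where $\nu(2D)$ is the number of zeros and poles of $G$ in the
doubled disc. We cover a strip, with bounded overlap, by discs of
radius $\varrho=\min\{\eps,1\}$, and find that the mean of
$|G'/G|$ over the strip is $O(T_j/\varrho)=O(T_j^2)$. By concavity
of the logarithm, the mean of $R$ is $O(\log T_j)$. All constants
are independent of $a$, and the lemma is proved.
\vspace{.1in}

Let $\log r=s_j+\eps(t+x_-)$, and choose $a$ with $n(r,a)=n(r)$.
The slope of $\langle\log|h|\rangle$ is at least $n(r)$ to the
right of $\log r$. So by (\ref{hyp}) and (\ref{small}),
$${\cal M}\bigl(\log|h(w)|-\log|h(z)|\bigr)\geq\eps\sigma n(r)
\geq\sigma T_j\bigl(K\T_j'(t+x_-)-o(1)\bigr).$$
We combine this with (\ref{low}) and (\ref{up}), let $j\to\infty$,
and then let $\eta\to0$. This gives
$$K\T'(t+x_-)\leq\Phi_\delta[\T,\N](t),$$
where $\T'$ is the left derivative. Letting $\delta\to0$ and using
(\ref{lim}), we obtain $K\T'\leq\Phi[\T,\N]$ almost everywhere.
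Lemma~2 with $\Theta=K\T$ gives $K\leq c$. Thus $C_1\leq c$.
\vspace{.1in}

The argument for Theorem~2 is simpler. Suppose that $K>0$ and
$T(r,f)\geq KT(r,f^{(k)})$ for large $r$. Dividing $f^{(k)}$ by a
monomial $c_0z^m$, $m\in\mathbf{Z}$, we get a transcendental
function $F$ with $F(0)=1$. Write $F=f_1/f_0$, where $f_0,f_1$ are
entire, without common zeros, and $f_0(0)=f_1(0)=1$. In the
logarithmic variable we now put
$$v=\max_i\log|f_i|,\qquad T(s)=\langle v\rangle=T(e^s,F),\qquad
N(s)=\langle\log|f_0f_1|\rangle,$$
so that $0\leq N\leq2T$. Lemma~1 applies to $T$, and we define
$\T_j,\N_j$ and their limits $\T,\N$ as before. Let
$$S(s)=\int_{-\infty}^s\Bigl\langle\max_i\partial_s\log|f_i|\Bigr\rangle
=N(e^s,F)+\int_{-\infty}^s\bigl\langle(\partial_s\log|F|)^+\bigr\rangle.$$
On a ray free of zeros and poles, the maximum of $\log|F|$ up to
the radius $e^s$ does not exceed
$\int_{-\infty}^s(\partial_s\log|F|)^+$. We recover $f$ by
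integrating $k$ times along such rays, starting from a fixed
circle free of poles. Every pole of $f$ is a pole of $f^{(k)}$ of
higher order. Therefore $T(r,f)\leq S(\log r)+O(\log r)$, and so
\begin{equation}\label{S}
S(s)\geq KT(s)-C(1+|s|),\qquad s\in\R.
\end{equation}

This time we take
$$E(z,w)=\log\max\{|f_1(z)f_0(w)|,\,|f_0(z)f_1(w)|\}.$$
The function $E(z_0+\eps\varphi(\zeta^*),z_0+\eps\varphi(\zeta))$
is a maximum of two subharmonic functions of $\zeta$. Moreover,
$E(z,z)=\log|f_0f_1|(z)$, $E(z,w)\leq v(z)+v(w)$, and
$$E(z,w)-\log|f_0f_1|(z)=\max_i\log|f_i(w)/f_i(z)|.$$
The harmonic measure inequality at $\zeta=\delta$ thus gives, for
$\Rea z_0=s_j+\eps t$,
$$\frac1{\sigma T_j}\left\langle\max_i
\log\left|\frac{f_i(z_0+\eps x_+)}{f_i(z_0+\eps x_-)}\right|
\right\rangle\leq\Phi_\delta[\T_j,\N_j](t).$$
Put $\Theta_j(t)=S(s_j+\eps t)/T_j$, and let $\delta\to0$ on the
lines free of zeros of $f_0f_1$. We obtain
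$$0\leq\Theta_j'(t)\leq\Phi[\T_j,\N_j](t)\leq C\T_j(t+C)$$
almost everywhere. The last inequality follows from (\ref{Phi}),
because $0\leq\N_j'(t)\leq\N_j(t+1)\leq2\T_j(t+1)$. Now
$\Theta_j(-\infty)=0$, and (\ref{peak}) holds on the whole
half-line $t<j$. So a subsequence of $\Theta_j$ converges to a
locally Lipschitz function $\Theta\leq Ce^t$. By bounded
convergence $\Theta'\leq\Phi[\T,\N]$ almost everywhere, and
$\Theta\geq K\T$ by (\ref{S}) and (\ref{small}). Lemma~2 gives
$K\leq c$. Both upper bounds are proved.
\vspace{.1in}

{\em Proof of the lower bound in Theorem 1.} We use Azarin's
approximation theorem \cite{A}: if $v$ is subharmonic in the plane
and $v(z)\leq C|z|^\rho+C$ with $\rho>0$, then there is an entire
function $h$ such that $r^{-\rho}(\log|h(rz)|-v(rz))\to0$ in
$L^1_{\mathrm{loc}}$ as $r\to\infty$.

Fix $\lambda\in(1,4^{1/5})$, and put
$\beta=5\lambda^5/(1+\lambda^5)<4$. Define a continuous function
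$y$ on $\R$ by
$$y(t)=t\ \mbox{ on }[0,\beta],\qquad
y(t)=\lambda^5(5-t)\ \mbox{ on }[\beta,5],\qquad
y(t+5)=-\lambda^5y(t).$$
It is linear near its zeros. Its concave corners lie in $\{y>0\}$
and its convex corners lie in $\{y<0\}$. Let $Y$ be the positive
convex function with $Y''=(y'')^+$ and $Y(-\infty)=0$, and put
$Y_k(t)=\lambda^kY(t-k)$ for integers $k$. Then
$$Y_{k+10}=Y_k,\qquad Y_k(t)-Y_{k+5}(t)=\lambda^ky(t-k).$$
The second derivative of $\max\{Y_0,Y_5\}=Y_5+y^+$ consists of
masses $\lambda^{5m}$ at the points $5m$. Hence the second
derivative of $Z=\sum_{k=0}^4\max\{Y_k,Y_{k+5}\}$ consists of
masses $\lambda^m$ at all integers $m$, and
\begin{equation}\label{Z}
Z'(t)\leq\frac{\lambda^m}{\lambda-1},\qquad t<m.
\end{equation}

We place the five pairs $Y_k,Y_{k+5}$ in five sectors. Let $\chi$
be a smooth function on $[-\pi,\pi]$ with mean value $1$, positive
for $|\theta|<\pi/5$ and zero elsewhere. Let $\theta_k$ be
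$\theta-2\pi k/5$ reduced to $[-\pi,\pi)$. With $\tau=(4-\beta)/2$
and $\eta>0$, put
$$v_k(re^{i\theta})=\chi(\theta_k)Y_k(t+\tau\theta_k)+\eta\lambda^t,
\qquad t=\kappa\log r,\quad 0\leq k\leq9.$$
As $Y_k$ is convex, and $Y_k,Y_k'=O(\lambda^t)$, we have
$r^2\Delta v_k\geq(\eta\kappa^2\log^2\lambda-C)\lambda^t$, where
$C$ does not depend on $\kappa$. We fix $\kappa$ so large that all
$v_k$ are subharmonic. They satisfy
$v_k(e^{10/\kappa}z)=\lambda^{10}v_k(z)$. Let $h_k$ be the entire
functions given by Azarin's theorem with $\rho=\kappa\log\lambda$,
and
$$P=\sum_{k=0}^9h_k,\qquad Q=\sum_{k=0}^9kh_k,\qquad f=Q/P.$$

In the $k$-th open sector, $v_k$ and $v_{k+5}$ are greater than the
other eight functions, and they are distinct almost everywhere.
So almost everywhere one term dominates in $P$, and one in each
$Q-kP=\sum_{i\neq k}(i-k)h_i$. It follows that, as $m\to\infty$,
\begin{align*}
\lambda^{-10m}\log(|P|^2+|Q|^2)^{1/2}(e^{10m/\kappa}z)
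&\to\max_iv_i(z),\\
\lambda^{-10m}\log|Q-kP|(e^{10m/\kappa}z)&\to\max_{i\neq k}v_i(z)
\end{align*}
locally in measure. The functions on the left are subharmonic and
locally uniformly bounded above, so they converge in
$L^1_{\mathrm{loc}}$, and their circular means converge. Write
$$\overline X(t)=\frac1{2\pi}\int_{-\pi}^\pi
\chi(\theta)X(t+\tau\theta)\,d\theta.$$
The circular means of the two limits are the smooth functions
$$\overline Z+\eta\lambda^t\quad\mbox{and}\quad
\overline Z+\eta\lambda^t-\overline{(Y_k-Y_{k+5})^+}.$$
Circular means are convex in $\log r$, so their derivatives also
converge, locally uniformly. Before rescaling, these derivatives
are $A(r)+n_0(r)$ and $n(r,k)+n_0(r)$, where $n_0\geq0$ counts the
common zeros of $P$ and $Q$.

Let $k$ be a large integer, $a$ its residue modulo $10$, and
$k+\beta+\tau\leq t\leq k+5-\tau$. The function $(Y_k-Y_{k+5})^+$
has slope $-\lambda^{k+5}$ on $(k+\beta,k+5)$. Using (\ref{Z}) we
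obtain
\begin{align*}
n(r,a)-A(r)&=(1+o(1))\kappa\lambda^{k+5},\\
A(r)&\leq(1+o(1))\kappa\lambda^{k+5}
\left(\frac1{\lambda-1}+\eta\log\lambda\right).
\end{align*}
In particular, $f$ is transcendental. Our intervals of $t$ have
length $1$, so they cover all large $t$. Therefore
$$\liminf_{r\to\infty}\frac{n(r)}{A(r)}\geq
1+\left(\frac1{\lambda-1}+\eta\log\lambda\right)^{-1}.$$
Letting $\eta\to0$ and $\lambda\to4^{1/5}$ we get
$C_1\geq4^{1/5}$.
\vspace{.1in}

{\em Proof of the lower bound in Theorem 2.} We make $f$ close to
large constants on large regions. Let $M$ and $\Lambda$ be large
integers, and $L=\log\Lambda$. The function
$$I(w)=\int_0^w\frac{u^{M-1}\,du}{(1+u)^{2M}}$$
is rational, since the integrand has only one pole and is
$O(u^{-2})$ at infinity. It has a zero of order $M$ at $0$ and a
pole of order $2M-1$ at $-1$, and $0<I(\infty)<\infty$. Take a
polynomial $p$ and a large integer $\rho$, to be chosen later, and
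put $P(z)=z(1+p(z)/\rho)$. We write $z=re^{i\theta}$,
$t=\rho\log r$, and define
$$f(z)=\sum_{j=1}^\infty e^{M\Lambda^j}I(w_j(z)),\qquad
w_j(z)=\gamma_jP(\Lambda^{-j/\rho}z)^{\rho\Lambda^j}.$$
Here the constants $\gamma_j$ of modulus $1$ are chosen
inductively so that no two terms have a common pole. For all
integers $j$ let $\psi_j=\rho\log|P(\Lambda^{-j/\rho}z)|$. Then
$\log|w_j|=\Lambda^j\psi_j$, and
\begin{equation}\label{psi}
\psi_j\leq t-jL+C\bigl(1+(t-jL)^+\bigr),
\end{equation}
where $C$ depends only on $p$. So the series converges to a
meromorphic function with infinitely many poles. Moreover, the
terms with $j>t/L+C'$ have no poles in $|z|\leq r$, and their sum
is bounded there together with its derivative.

Introduce the continuous functions
\begin{gather*}
X_1=\sum_j\Lambda^j\psi_j^+,\qquad
X_2=\sup_j\Lambda^j\min\{1,1+\psi_j\},\\
X_3=\sum_j\Lambda^j\max\{1+\psi_j,2\psi_j^+\},
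\end{gather*}
where $j$ runs over all integers. Each of them is multiplied by
$\Lambda$ when $t$ increases by $L$.

The derivative of the $j$-th term of $f$ is the product of
$w_j'/w_j$ and $e^{M\Lambda^j}w_j^M(1+w_j)^{-2M}$. For
$j\leq t/L+C'$, the first factor has characteristic $O(t)$. The
characteristic of the second equals
$$\bigl\langle\log\max\{e^{M\Lambda^j}|w_j|^M,|1+w_j|^{2M}\}\bigr\rangle
\leq M\Lambda^j\langle\max\{1+\psi_j,2\psi_j^+\}\rangle+2M\log2.$$
Adding these estimates, we get
\begin{equation}\label{der}
T(r,f')\leq M\langle X_3\rangle+O(t^2).
\end{equation}

To estimate $T(r,f)$ from below, put $r_m=\Lambda^{m/\rho}r$ and
let $m\to\infty$. By Jensen's formula,
$N(r,f)=(2M-1)\sum_j\langle\log|1+w_j|\rangle$, where all terms are
non-negative. The subharmonic functions
$n^{-1}\log|1+\gamma P^n|$, $|\gamma|=1$, converge to $\log^+|P|$
off the curve $|P|=1$, uniformly in $\gamma$. Hence their circular
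means converge, and
$$\liminf_{m\to\infty}\Lambda^{-m}N(r_m,f)\geq(2M-1)\langle X_1\rangle.$$
For almost all $z$, no $\psi_j$ vanishes and the numbers
$\Lambda^j\min\{1,1+\psi_j\}$ are distinct. Then one term of the
series dominates, and
$\Lambda^{-m}\log|f(\Lambda^{m/\rho}z)|\to MX_2(z)$. Fatou's lemma
gives $\liminf\Lambda^{-m}m(r_m,f)\geq M\langle X_2\rangle$ for
almost all $r$. Since the characteristic is increasing and the
$\langle X_i\rangle$ are continuous, we conclude that
\begin{equation}\label{fun}
T(r,f)\geq(2M-1)\langle X_1\rangle+M\langle X_2\rangle-o(e^t),
\qquad r\to\infty,
\end{equation}
without exceptional set.

Finally we choose $p$ and $\rho$. Let $q(\theta)=\Rea p(e^{i\theta})$.
As $\rho\to\infty$, we have $\psi_j\to t-jL+q(\theta)$. By
(\ref{psi}), $X_i\to\xi_i(t+q(\theta))$ uniformly for
$0\leq t\leq L$, where $\xi_i(u)$ is obtained from $X_i$ by
replacing $\psi_j$ with $u-jL$. The functions $\xi_i(u)e^{-u}$ have
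period $L$, and their integrals $J_i$ over a period are
$$J_1=\int_\R u^+e^{-u}\,du=1,\qquad
J_3=\int_\R\max\{1+u,2u^+\}e^{-u}\,du=e+e^{-1},$$
$$J_2\geq\int_{-1}^{L-1}\min\{1,1+u\}e^{-u}\,du=e-1-e/\Lambda.$$
There is a continuous function $q_0$ on the circle whose values
are distributed on $[0,L]$ with density $e^{-u}/(1-\Lambda^{-1})$.
For this function
$$\langle\xi_i(t+q_0)\rangle=\frac{J_ie^t}{1-\Lambda^{-1}}
\quad\mbox{for all }t.$$
We take $p$ so that $q$ is uniformly close to $q_0$, and then take
$\rho$ large. By (\ref{der}) and (\ref{fun}), this shows that
$$C_2\geq\frac{(2M-1)J_1+MJ_2}{MJ_3}
\geq\frac{e+1-1/M-e/\Lambda}{e+e^{-1}}.$$
Letting $M$ and $\Lambda$ tend to infinity completes the proof.

\end{document}
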